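\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Ls}{\operatorname{Ls}}
\newcommand{\zb}{\bar z}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sla}[1]{{\not\!#1}}

\begin{document}

\title{Semi-exclusive Scaling at Next-to-leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the one-loop correction to direct photoproduction of a charged pion off a quark, $\gamma q\to\pi q'$. The result holds at leading twist for all helicities, any fixed angle, and any distribution amplitude. We show that the amplitude factorizes at this order, and we extend the scaling law for $\gamma N\to\pi X$ to next-to-leading order at large $x$. The scaling function is the deep inelastic structure function at $Q^2=-t$, logarithms of $1-x$ included. For the asymptotic distribution amplitude the remaining correction is elementary, and for the $\pi^+$ at $90^\circ$ it is a factor $1+4.1\,\alpha_s(-t)$. We also find a target spin asymmetry that is absent in lowest order.
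\end{abstract}

\maketitle

\section{Introduction}

Scaling in deep inelastic scattering (DIS) became a quantitative test of QCD when its radiative corrections were known. They matter most at large $x_B$, where they grow like $\alpha_s\ln^2(1-x_B)$. This is also where the scaling curve meets the resonances and where Bloom-Gilman duality~\cite{bg} is seen.

Afanasev, Carlson, and Wahlquist (ACW)~\cite{acw} carried scaling and duality over to the semi-exclusive reaction
\begin{equation}
\gamma+N\to\pi+X
\end{equation}
at large momentum transfer $t$ from the photon to the pion. They showed that where the pion is made directly at short distance, the cross section is a quark distribution times the lowest order cross section for $\gamma q\to\pi q'$. They also showed, by counting powers, that resonance peaks should keep a fixed height relative to this scaling curve. The subprocess had been calculated earlier~\cite{born}, and a similar factorization had been given for $|t|\ll s$ by Brodsky, Diehl, Hoyer, and Peign\'e~\cite{bdhp}.

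Later work has added virtual photons and quark pair fragmentation~\cite{lq,ac}, twist-three pion wave functions~\cite{kpk}, and running coupling estimates~\cite{running}. The same subprocess drives the handbag description of wide angle pion photoproduction~\cite{hk}. To our knowledge all of this work uses the tree amplitude. That is a real limitation, since the cross section begins at order $\alpha_s^2$ and the tree amplitude does not fix the scale of the coupling. Moreover, Ed\'en, Hoyer, and Khodjamirian~\cite{ehk} found that the tree formula, combined with duality, falls two orders of magnitude below the data on $\gamma p\to\pi^+n$, and the factorization of the subprocess has itself been questioned~\cite{hltv}.

Here we obtain the complete one-loop correction to the leading twist subprocess. The hard loop integrals are already contained in Signer's on-shell amplitude for four quarks and a photon~\cite{signer}. We let a quark and an antiquark in that amplitude become parallel, and remove the part that belongs to the pion wave function. With the result we show that at large $x$, through next-to-leading order, the semi-exclusive cross section is the measured DIS structure function times a calculated coefficient.

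Section~\ref{kin} sets out the kinematics and the form of the amplitudes. Section~\ref{loop} contains the one-loop calculation and its checks. Section~\ref{scal} derives the scaling law, and Section~\ref{size} evaluates it for the asymptotic distribution amplitude. Section~\ref{res} turns to the resonances, and Section~\ref{end} concludes.

\section{kinematics and helicity amplitudes}\label{kin}

Let $q$, $p$, and $k$ be the momenta of the real photon, the target, and the pion. Neglecting hadron masses,
\begin{equation}
s=(p+q)^2,\quad t=(q-k)^2,\quad u=(p-k)^2,\qquad
x=\frac{-t}{s+u},\quad m_X^2=-t\,\frac{1-x}{x}.
\end{equation}
The subprocess has $\hat s=xs$, $\hat u=xu$, and $\hat s+t+\hat u=0$.

We work at fixed subprocess angle, with $|t|\gg m_X^2\gg\Lambda_{\rm QCD}^2$, so that $x$ is close to one. Like ACW, we consider the direct process and assume kinematics where fragmentation and vector meson dominance contributions are small. Large $x$ is natural here. Relative to direct production, fragmentation is enhanced by $|t|/f_\pi^2$ and suppressed by powers of $1-x$, so at large $|t|$ the direct process wins only near $x=1$.

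The incoming quark has charge $e_q$ and the outgoing quark, of a different flavor, has charge $e_{q'}$. Let $\lambda=\pm1$ be the photon helicity and $h=\pm1$ be twice the quark helicity, which is conserved. By parity only the product $\lambda h$ matters, and
\begin{equation}\label{sub}
\frac{d\hat\sigma_{\lambda h}}{dt}=\frac{256\pi^2\alpha\,\alpha_s^2}{27\,|t|\,\hat s^2}\,|M_{\lambda h}|^2 .
\end{equation}
The quark in the pion has momentum fraction $z$, and we write $\zb=1-z$ and $w=z/\zb$. The distribution amplitude $\phi(z)$ is normalized so that its asymptotic form is $\sqrt3 f_\pi z\zb$, with $f_\pi\approx93$ MeV. We shall find
\begin{align}
M_-&=\hat u\int_0^1\frac{dz}{z}\,\phi(z)\left\{\frac{e_q}{\hat s}\Big[1+\frac{\alpha_s}{4\pi}\Delta_1(\hat s,\hat u,z)\Big]
+\frac{e_{q'}}{\hat u}\Big[1+\frac{\alpha_s}{4\pi}\Delta_2(\hat s,\hat u,z)\Big]\right\},\label{Mm}\\
M_+&=\hat s\int_0^1\frac{dz}{z}\,\phi(\zb)\left\{\frac{e_{q'}}{\hat u}\Big[1+\frac{\alpha_s}{4\pi}\Delta_1(\hat u,\hat s,z)\Big]
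+\frac{e_q}{\hat s}\Big[1+\frac{\alpha_s}{4\pi}\Delta_2(\hat u,\hat s,z)\Big]\right\}.\label{Mp}
\end{align}
With $\Delta_i=0$ these are the known tree amplitudes~\cite{hk}, and Eqn.~(\ref{sub}) is the cross section used by ACW. The functions $\Delta_i$ will be the one-loop corrections with the DIS vertex correction taken out.

Only $M_-$ needs to be calculated. Parity followed by charge conjugation reverses the photon helicity, and it exchanges the two quark lines and the two constituents of the pion. Thus it sends $\hat s\leftrightarrow\hat u$, $e_q\leftrightarrow e_{q'}$, and $z\leftrightarrow\zb$, which turns Eqn.~(\ref{Mm}) into Eqn.~(\ref{Mp}).

\section{the subprocess at one loop}\label{loop}

In this section we drop the hats on $\hat s$ and $\hat u$. The dimension is $d=4-2\ep$. There are $N=3$ colors and $n_f$ massless flavors, with $2C_F=N-1/N$ and $\beta_0=11N/3-2n_f/3$. Every invariant carries $+i0$, so that for example $\ln(s/t)=\ln|s/t|-i\pi$. The dilogarithms are continued by the same rule.

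The starting point is the amplitude for
\begin{equation}
0\to\bar q(1^-)+\bar Q(2^-)+Q(3^+)+q(4^+)+\gamma(5^+),
\end{equation}
where the flavors differ, all momenta are outgoing, and superscripts are helicities. Graphs with the photon on a closed quark loop cancel. It is enough to know the part proportional to the charge of line $(1,4)$, since the rest follows by relabeling. At tree level this part is proportional to
\begin{equation}\label{tree}
\frac{\av{12}^2}{\av{23}\av{15}\av{45}}\left(c_2-\frac{c_1}{N}\right),
\end{equation}
where $\av{ij}$ are spinor products and the color tensors are $c_1=\delta_{41}\delta_{32}$ and $c_2=\delta_{42}\delta_{31}$.

The unrenormalized one-loop amplitude in dimensional reduction was given by Signer~\cite{signer}, building on Ref.~\cite{kst5}. It is obtained by replacing the parenthesis in Eqn.~(\ref{tree}) with $c_\Gamma\alpha_s/4\pi$ times
\begin{equation}\label{color}
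c_2\Big[Nm_1+\frac{2m_2-2m_1-m_3}{N}+n_fm_f\Big]
+c_1\Big[-m_2+\frac{m_1-m_2+m_3}{N^2}-\frac{n_f}{N}m_f\Big],
\end{equation}
where $c_\Gamma=(4\pi)^\ep\,\Gamma(1+\ep)\,G$ and $G=\Gamma^2(1-\ep)/\Gamma(1-2\ep)$. The functions $m_1$, $m_2$, and $m_3$ are Signer's $-u_2^l$, $u_1^l$, and $-u_B$, divided by the spinor factor in Eqn.~(\ref{tree}).

To write them compactly, let $s_{ij}=(p_i+p_j)^2$ and $P_{ij}=(-\mu^2/s_{ij})^\ep$, and define
\begin{gather}
a=\frac{\av{13}\av{24}}{\av{12}\av{34}},\qquad
b=\frac{\av{13}\av{25}}{\av{12}\av{35}},\qquad
c=\frac{\av{14}\av{25}}{\av{12}\av{45}},\nonumber\\
\kappa=(c-1)s_{45}=s_{24}+as_{34},\qquad \omega=(b-1)s_{35}=s_{15}-\kappa .
\label{cross}
\end{gather}
The second forms of $\kappa$ and $\omega$ follow from the Schouten identity and momentum conservation. We also need
\begin{gather}
\ell_1(\sigma_1,\sigma_2)=\frac{\ln(\sigma_1/\sigma_2)}{\sigma_2-\sigma_1},\qquad
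\ell_2(\sigma_1,\sigma_2)=\frac{\ell_1(\sigma_1,\sigma_2)+1/\sigma_2}{\sigma_2-\sigma_1},\nonumber\\
\Ls(\sigma_1,\sigma_2;\sigma_3)=-\Li\Big(1-\frac{\sigma_3}{\sigma_1}\Big)-\Li\Big(1-\frac{\sigma_3}{\sigma_2}\Big)-\frac12\ln^2\frac{\sigma_1}{\sigma_2}-\frac{\pi^2}{6},
\end{gather}
and $\Ls_{ijk}=\Ls(s_{ij},s_{jk};s_{mn})$, where $m$ and $n$ are the two remaining labels. Then
\begin{align}
m_1={}&-\frac{P_{13}+P_{24}}{\ep^2}+V-\Ls_{132}-\Ls_{245}-a^2\Ls_{423}-b^2\Ls_{315}-a\kappa\,\ell_1(s_{15},s_{23})\nonumber\\
&+(a-b)\,\omega\,\ell_1(s_{15},s_{24})-b\,\omega\,\ell_1(s_{13},s_{24})+(a-1)\ln\frac{s_{23}}{s_{24}},\label{m1}\\
m_2={}&-\frac{P_{12}+P_{34}}{\ep^2}+V-\Ls_{123}-\Ls_{234}-\Ls_{215}-\Ls_{345}-\kappa\,\ell_1(s_{15},s_{23}),\label{m2}\\
m_3={}&-\frac{P_{14}+P_{23}}{\ep^2}-\frac{3P_{23}}{\ep}-7-\Ls_{145}-c^2\Ls_{415}-(c+1)\kappa\,\ell_1(s_{15},s_{23})-c\kappa\,\ell_1(s_{14},s_{23})\nonumber\\
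&-\frac{\kappa^2}{2}\ell_2(s_{15},s_{23})+c\,s_{45}\,\omega\,\ell_2(s_{14},s_{23})-\frac{s_{15}}{2s_{23}},\label{m3}
\end{align}
with
\begin{equation}
V=\frac{2P_{23}}{3\ep}+\frac{19}{9}+\frac{2\kappa-s_{15}}{2s_{23}}+\frac{\kappa^2}{2}\ell_2(s_{15},s_{23}),\qquad
m_f=-\frac{2P_{23}}{3\ep}-\frac{10}{9}.
\end{equation}

In putting the amplitude into this form we have fixed the arguments and signs of the logarithmic terms with the help of its analytic properties. For small $s_{ik}$ one has $\Ls_{ijk}\approx-s_{ik}[\ell_1(s_{ij},s_{mn})+\ell_1(s_{jk},s_{mn})]$, and with this the spurious poles of $a$, $b$, and $c$ cancel in Eqns.~(\ref{m1}) and~(\ref{m3}). A soft photon gives back the four quark amplitudes of Ref.~\cite{kst4}, and the limit $2\parallel3$ gives the logarithm required by the $g\to Q\bar Q$ splitting amplitude. Also, $m_3$ agrees with the subleading color amplitude for $\gamma^*\to q\bar qg$~\cite{bdk}, once the vertex correction on line $(2,3)$ is added.

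Now we make a pion out of either the pair $(4,2)$ or the pair $(3,1)$. Projecting on a color singlet sends $c_2\to N$ and $c_1\to1$ in both cases, so the ratio of one loop to tree becomes
\begin{equation}\label{singlet}
\frac{\alpha_s}{4\pi}c_\Gamma\Big[\,2C_F\,m_1+\frac{m_2-m_3}{N}+n_fm_f-\frac{\beta_0}{\ep}-2C_F+\frac N3\,\Big].
\end{equation}
The term $-\beta_0/\ep$ renormalizes the coupling. The last two terms convert to the 't~Hooft-Veltman scheme with the $\overline{\rm MS}$ coupling~\cite{kst4}.

Give the pair a small invariant mass squared $\delta$, and call the incoming and outgoing quark momenta $p_q$ and $p_{q'}$. Case~1 has $(p_1,p_2,p_3,p_4)=(-p_q,\zb k,p_{q'},zk)$ and supplies the $e_q$ term of $M_-$. Case~2 has $(\zb k,-p_q,zk,p_{q'})$ and supplies the $e_{q'}$ term. In both, $p_5=-q$. As $\delta\to0$, Eqn.~(\ref{cross}) gives
\begin{equation}\label{table}
\begin{array}{c|cccccccc|ccccc}
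 &s_{12}&s_{13}&s_{14}&s_{15}&s_{23}&s_{24}&s_{34}&s_{45}&a&b&c&\kappa&\omega\\ \hline
\text{case 1}&\zb u&t&zu&s&\zb s&\delta&zs&zt&0&-t/u&1&0&s\\
\text{case 2}&\zb u&\delta&\zb s&\zb t&zu&t&zs&u&0&0&-s/u&t&-zt
\end{array}
\end{equation}
The vanishing entries are of order $\sqrt\delta$ and multiply at most logarithms of $\delta$. After dividing by the spinor normalization $\sqrt{z\zb}$, the spinor factor in Eqn.~(\ref{tree}) has modulus $|u|/(zs\sqrt{-t})$ in case~1 and $1/(z\sqrt{-t})$ in case~2. These are the two tree terms of Eqn.~(\ref{Mm}). In particular, both tree kernels are $1/z$.

For small $\delta$ the loop momentum is either hard or collinear to $k$, the other regions giving scaleless integrals. The collinear part belongs to $\phi$ and must be subtracted. It is the tree kernel folded with the one-loop matrix element, between the vacuum and the pair, of the light cone operator that defines $\phi$~\cite{lb}. Because $\delta\neq0$ regulates the only divergence that changes the spin state of the pair, evanescent operators drop out of the renormalized matching.

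In Feynman gauge the graphs with a gluon on a Wilson line are scaleless, leaving gluon exchange between the members of the pair. If their momenta are $k_1$ and $k_2$, and $n$ is the lightlike vector in the operator, this graph is
\begin{equation}
-ig^2C_F\,\mu^{2\ep}\!\int\!\frac{d^dl}{(2\pi)^d}\,
\frac{\bar u(k_1)\gamma^\nu(\sla{k}_1+\sla{l})\,\sla{n}\,(\sla{l}-\sla{k}_2)\gamma_\nu v(k_2)}{l^2\,(l+k_1)^2\,(l-k_2)^2}\;\frac zy,
\qquad y=\frac{n\cdot(k_1+l)}{n\cdot k}.
\end{equation}
A $\gamma_5$ next to $\sla{n}$ changes nothing. Introduce Feynman parameters and shift $l=l'-\alpha k_1+\beta k_2$. Since $n^2=0$, the $l'$ dependence of $y$ does not contribute, and $y=(1-\alpha)z+\beta\zb$. The numerator becomes $\bar u\sla{n}v$ times
\begin{equation}
\frac{(d-2)^2}{d}\,l'^2-2(1-\alpha)(1-\beta)\,\delta+2\ep\,\alpha\beta\,\delta .
\end{equation}
Relative to the tree, the graph is therefore $(\alpha_s/4\pi)\,c_\Gamma\,2C_FK$, where with $P_\delta=(-\mu^2/\delta)^\ep$,
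\begin{align}
K&=\frac{P_\delta}{G}\int_{\alpha+\beta\le1}\!\!d\alpha\,d\beta\,(\alpha\beta)^{-\ep}\left[\frac{(1-\ep)^2}{\ep}+\ep-\frac{(1-\alpha)(1-\beta)}{\alpha\beta}\right]\frac zy
=P_\delta\int_0^1\frac{dv\,v^{-\ep}}{1+v/w}\left(\frac1{\ep v}-1\right)\nonumber\\
&=P_\delta\left[-\frac1{\ep^2}+\frac{\ln z}{\ep}-\Li(\zb)-\frac12\ln^2z+\frac{z\ln z}{\zb}\right]+{\cal O}(\ep).\label{K}
\end{align}
The second form comes from setting $\beta=(1-\alpha)v$ and integrating over $\alpha$.

The subtraction replaces $m_1$ by $m_1-K$ in Eqn.~(\ref{singlet}). Choose $\mu^2=-t$ and abbreviate
\begin{equation}
L_s=\ln\frac st,\quad L_u=\ln\frac ut,\quad L=\ln\frac su,\qquad
E_s=\frac{L_s^2+\pi^2}{2},\quad E_u=\frac{L_u^2+\pi^2}{2},\quad E=\frac{L^2+\pi^2}{2}.
\end{equation}
The limits needed are
\begin{equation}
\Ls(\delta,z\sigma;\sigma)\to\Li(\zb)+\ln z\,\ln\frac\delta\sigma,\qquad
\Ls(\sigma_1,\sigma_2;\delta)\to-\frac12\Big(\ln^2\frac{\sigma_1}{\sigma_2}+\pi^2\Big).
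\end{equation}
The first applies to $\Ls_{245}$ in case~1 and to $\Ls_{132}$ in case~2. The second applies to $\Ls_{315}$ in case~1 and to $\Ls_{245}$ in case~2. In case~1 the last three terms of Eqn.~(\ref{m1}) add to $(s/u)L_s-\ln\zb$, because $b(1+s/t)=1$. In both cases, then, $m_1$ depends on $\delta$ only through $-P_\delta/\ep^2-\ln z\ln(\delta/t)$. So does $K$, and $\delta$ cancels for every $z$ and every angle. What remains, in case $i$, is
\begin{align}
m_1-K&=-\frac1{\ep^2}+\frac{2/3-\ln z}{\ep}-\frac{11}{3}\ln\frac{s_{23}}{t}+\frac{25}{9}+A_i,\nonumber\\
m_2-m_3&=\frac{11}{3\ep}-\frac{11}{3}\ln\frac{s_{23}}{t}+\frac{52}{9}+B_i ,\label{AB}
\end{align}
where
\begin{align}
A_1={}&\Li(\zb)+\Li\Big(1-\frac{wt}{s}\Big)+\frac12\ln^2\frac{\zb s}{t}+\frac12\ln^2z+\frac{\pi^2}{6}+\frac{t^2}{u^2}E_s+\frac suL_s\nonumber\\
&+3\ln\frac{\zb s}{t}-\ln\zb-\frac{z\ln z}{\zb}-\frac1{2\zb}-\frac23,\label{A1}\\
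A_2={}&\frac12\ln^2\frac{zu}{t}+\frac{\pi^2}{2}+2\ln\frac{zu}{t}-\frac{z\ln z}{\zb}-\frac{t^2}{2}\ell_2(zu,\zb t)-\frac{wt}{2u}-\frac23,\label{A2}\\
B_1={}&\frac{10}{3}+H(s,u,z)-zst\,\ell_2(zu,\zb s),\label{B1}\\
B_2={}&\frac{10}{3}+H(u,s,\zb)+\Big(\frac{s^2}{u^2}-1\Big)\Ls(\zb s,\zb t;zu)-\frac{st}{u}\big[\ell_1(zu,\zb t)+\ell_1(zu,\zb s)\big]\nonumber\\
&-t^2\ell_2(zu,\zb t)+zst\,\ell_2(zu,\zb s).\label{B2}
\end{align}
In case~2 we used $\ell_2(\sigma_1,\sigma_2)+\ell_2(\sigma_2,\sigma_1)=-1/(\sigma_1\sigma_2)$.

The function $H$ collects the box functions of $m_2-m_3$ and the term $-L\ln w$ left by the double poles. One box drops out, since $\Ls(z\sigma,\zb\sigma;\sigma)=0$, and
\begin{align}
H(s,u,z)&=-L\ln w-\Ls(\zb u,\zb s;zt)-\Ls(\zb u,s;zs)-\Ls(zs,zt;\zb u)+\Ls(zu,zt;\zb s)+\Ls(zu,s;\zb s)\nonumber\\
&=2\Li(\zb)+2\Li\Big(1-\frac{wt}{s}\Big)+2\Li\Big(1-\frac{wu}{s}\Big)+\ln^2\zb+2L\,(L_s-2\ln w).
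\end{align}
The second line uses $\Li(1-\rho)+\Li(1-1/\rho)=-\frac12\ln^2\rho$ and $\Li(z)+\Li(\zb)=\pi^2/6-\ln z\ln\zb$.

Inserting Eqn.~(\ref{AB}) into Eqn.~(\ref{singlet}), the hard part of the one-loop correction is
\begin{equation}\label{hard}
\frac{\alpha_s}{4\pi}c_\Gamma\left[\,C_F\Big(-\frac2{\ep^2}-\frac3\ep-8\Big)-\frac{C_F\,(3+2\ln z)}{\ep}+\Delta_i\,\right].
\end{equation}
The first term is exactly the vertex correction in DIS at $Q^2=-t$. The second is the pole that the evolution kernel of $\phi$~\cite{lb} produces when acting on $1/z$, and it is absorbed into the $\overline{\rm MS}$ distribution amplitude. There are no other poles. Restoring the renormalization scale $\mu_R$ and the scale $\mu_F$ of $\phi$, the finite remainder is
\begin{equation}\label{Delta}
\Delta_i=\beta_0\Big(\frac53+\ln\frac{\mu_R^2}{-g_i}\Big)+C_F(3+2\ln z)\ln\frac{-t}{\mu_F^2}+2C_FA_i+\frac{B_i}{N},
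\end{equation}
where $g_1=\zb s$ and $g_2=zu$ are the virtualities of the exchanged gluon.

Eqns.~(\ref{A1})--(\ref{B2}) and~(\ref{Delta}) are our main result. The $\Delta_i$ have no singularity for $0<z<1$. They grow at most like $\ln^2z$ as $z\to0$ and like $1/\zb$ as $z\to1$. The integrals in Eqns.~(\ref{Mm}) and~(\ref{Mp}) therefore converge for any $\phi$ that vanishes like a positive power at the endpoints. Together with the cancellation of $\delta$ and the form of the poles, this shows that the subprocess factorizes at one loop. The same formulas hold for charged kaons, if the strange quark mass is neglected, and for longitudinal $\rho^\pm$ mesons.

Two further checks are available. The first tests the subtraction, constants included. Removing the vertex correction $-P_{23}/\ep^2-3P_{23}/(2\ep)-7/2$ from $m_3$ leaves the correction to $\gamma^*\gamma\to q\bar q$, in units of $2C_F$. Let $4\parallel1$, so that $c=0$, $\kappa=-zs_{23}$, and $s_{15}=\zb s_{23}$. The tree kernel is again $1/z$. Subtract $K$, and add $-1/2$ for the change of scheme. At $\mu^2=-s_{23}$ the kernel is
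\begin{equation}
\frac1z\left[1+\frac{\alpha_sC_F}{4\pi}\Big(\ln^2z-\frac{2z\ln z}{\zb}+\ln\zb-9\Big)\right].
\end{equation}
For a symmetric $\phi$ the parenthesis is equivalent to $\ln^2z-z\ln z/\zb-9$, which is the known correction to the $\gamma^*\gamma\pi$ form factor~\cite{braaten}. For an antisymmetric $\phi$ it is equivalent to $\ln^2z-3z\ln z/\zb-9$, the known vector coefficient in deeply virtual Compton scattering~\cite{jo}.

The second check is backward scattering, $u\to0$, where the $e_{q'}$ term of $M_+$ dominates. The large logarithms cancel in $B_1(u,s,z)$, and at $\mu_R^2=\mu_F^2=-t$,
\begin{equation}
\Delta_1(u,s,z)\to C_FL_u^2+\big[(6+2\ln z)\,C_F-\beta_0\big]L_u+{\cal O}(1).
\end{equation}
Restore the poles of Eqn.~(\ref{hard}) and move the scale to $\mu^2=-u$. The only large logarithm left is $(\alpha_s/4\pi)(2C_F/\ep)\ln(t/u)$. This is the one-loop Regge trajectory of the exchanged quark~\cite{fs}, as it must be.

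\section{scaling at large $x$}\label{scal}

To get a cross section we must add real gluon emission. Let the struck quark have momentum $\xi p$, and put $\hat x=x/\xi$. At fixed pion momentum, the phase space of the unobserved partons is that of DIS with momentum transfer $q-k$. Since $x\le\hat x\le1$, the leading terms at large $x$ are those as singular as $1/(1-\hat x)$. They arise when the gluon is soft, or is collinear to the outgoing quark.

In both limits the amplitude factorizes on the tree amplitude. The collinear splitting $q'\to q'g$ is the same as in DIS. For a soft gluon of momentum $l$ and polarization $\varepsilon$, the two constituents of the pion have the same eikonal factor, so together they contribute
\begin{equation}
({\bf T}_q+{\bf T}_{\bar q'})\,\frac{k\cdot\varepsilon}{k\cdot l},
\end{equation}
where ${\bf T}$ is a color generator. This vanishes on a color singlet. Only the incoming and outgoing quarks radiate, again as in DIS. Neither limit changes the quark helicity, and in the tree cross section one may replace $\xi$ by $x$ up to terms of order $1-x$.

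The other real corrections involve a soft final quark or antiquark. They include the gluon initiated channel and the configurations whose collinear singularities belong to fragmentation or to a resolved photon. Once those separate mechanisms are removed, such terms are down by a power of $1-x$, up to logarithms. We assume as usual that the gluon distribution is no harder than the valence quark distribution.

The singular real terms are thus the tree cross section times those of DIS. By Eqn.~(\ref{hard}) the virtual terms are also those of DIS, apart from $\Delta_i$. The infrared poles therefore cancel, or are absorbed into the quark distribution $G_{qh}$, just as they are in DIS, and
\begin{equation}\label{law}
\frac{d\sigma_\lambda}{dx\,dt}=\sum_{q,h}\frac{d\hat\sigma_{\lambda h}}{dt}\;{\cal F}_{qh}(x,Q^2=-t).
\end{equation}
Here $d\hat\sigma/dt$ is given by Eqns.~(\ref{sub})--(\ref{Mp}) with the $\Delta_i$ included. The relative corrections are of order $\alpha_s^2$ and $\alpha_s(1-x)$, up to logarithms, besides the usual power corrections.

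The scaling function is
\begin{align}
{\cal F}_{qh}(x,Q^2)&=\int_x^1\frac{d\hat x}{\hat x}\,C(\hat x)\,G_{qh}\Big(\frac x{\hat x},Q^2\Big),\nonumber\\
C(\hat x)&=\delta(1-\hat x)+\frac{\alpha_sC_F}{2\pi}\left[2\Big(\frac{\ln(1-\hat x)}{1-\hat x}\Big)_+-\frac{3}{2(1-\hat x)_+}-\Big(\frac92+\frac{\pi^2}{3}\Big)\delta(1-\hat x)\right],
\end{align}
where $C$ is the singular part of the DIS coefficient function~\cite{bbdm}. In other words, ${\cal F}$ is what DIS measures:
\begin{equation}
2F_1=\sum_{q,h}e_q^2\,{\cal F}_{qh},\qquad 2g_1=\sum_{q,h}h\,e_q^2\,{\cal F}_{qh}.
\end{equation}
At large $x$ the $\pi^+$ selects the $u$ quark and the $\pi^-$ selects the $d$ quark. Eqn.~(\ref{law}) then relates two observables by a coefficient that does not depend on $m_X$ at fixed $t$ and $\hat s$.

The distinction between ${\cal F}$ and $G_{qh}$ is not small. For $G_{qh}\propto(1-x)^3$,
\begin{equation}
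\frac{{\cal F}_{qh}}{G_{qh}}\to1+\frac{\alpha_sC_F}{2\pi}\Big(Y^2+\frac32Y+\frac{49}{36}-\frac92-\frac{\pi^2}{3}\Big),\qquad Y=\frac{11}{6}-\ln(1-x).
\end{equation}
This is $1+2.2\,\alpha_s$ at $x=0.8$, and it grows without bound as $x\to1$. The lowest order law written with a quark distribution misses this factor.

If the pion continues to decouple from soft gluons in higher orders, the threshold factorization of DIS~\cite{thresh} will keep all logarithms of $1-x$ inside ${\cal F}$. An analogous relation between semi-inclusive hadronic $B$ decays and $B\to X_s\gamma$ was found by Chay, Kim, Leibovich, and Zupan~\cite{cklz}. For the present reaction we have established it only at one loop.

\section{size of the corrections}\label{size}

For the asymptotic distribution amplitude the convolution reduces to the average $\av{f}=2\int_0^1dz\,\zb f(z)$, and it can be done in closed form. We again drop the hats. The elementary averages are
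\begin{gather}
\av{\ln z}=-\tfrac32,\quad\av{\ln\zb}=-\tfrac12,\quad\av{\ln^2z}=\tfrac72,\quad\av{\ln^2\zb}=\tfrac12,\quad\av{\ln^2w}=\tfrac{\pi^2}{3},\quad\av{z\ln z/\zb}=-\tfrac12,\nonumber\\
\av{w}=1,\quad\av{1/\zb}=2,\quad\av{\Li(\zb)}=\tfrac{\pi^2}{6}-\tfrac34,\quad\av{\Li(z)}=\tfrac{\pi^2}{6}-\tfrac54 .
\end{gather}

For the rest, let $\rho=\sigma_1/\sigma_2$ be a ratio of two invariants, and put $\eta=\rho/(1+\rho)$, $\bar\eta=1-\eta$, and $E_\rho=(\ln^2\rho+\pi^2)/2$. Changing variable to $w$ and integrating by parts leads to
\begin{equation}
J_n=\int_0^\infty\frac{dw\,\ln(w\rho)}{(1-w\rho)(1+w)^n}.
\end{equation}
The standard integral $J_1=-\bar\eta E_\rho$ and partial fractions give $J_2=\eta J_1+\bar\eta\ln\rho$ and $J_3=\eta J_2+\bar\eta(\ln\rho-1)/2$. Then
\begin{align}
\av{\Li(1-w\rho)}&=\frac{\pi^2}{6}+\eta\ln\rho-\eta^2E_\rho,\nonumber\\
\av{\Li(1-\rho/w)}&=\frac{\pi^2}{6}-\eta\ln\rho-(1-\bar\eta^2)E_\rho,\nonumber\\
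\sigma_2\av{\ell_1(z\sigma_1,\zb\sigma_2)}&=2\bar\eta\,(\ln\rho-\eta E_\rho),\nonumber\\
\sigma_2^2\av{\ell_2(z\sigma_1,\zb\sigma_2)}&=-2\bar\eta\,(\ln\rho+\bar\eta E_\rho),\nonumber\\
\sigma_2^2\av{z\,\ell_2(z\sigma_1,\zb\sigma_2)}&=-2\bar\eta\,\big[1+2\bar\eta\ln\rho+\bar\eta(\bar\eta-\eta)E_\rho\big].
\end{align}
Using $s+t+u=0$ and $L=L_s-L_u$, we obtain
\begin{align}
\av{A_1}&=E_s+\frac32L_s-\frac{11}{12},\nonumber\\
\av{A_2}&=\Big(1+\frac{t^2}{s^2}\Big)E_u+\Big(\frac12-\frac ts\Big)L_u-\frac t{2u}-\frac{17}{12},\nonumber\\
\av{B_1}&=2\Big(1-\frac{t^2}{u^2}\Big)E_s-2E_u+\frac{6su}{t^2}E+\frac{2t}{u}L_s+\Big(2-\frac{6s}{t}\Big)L+\frac13,\nonumber\\
\av{B_2}&=-\Big(1+\frac{s^2}{u^2}\Big)E_s+\frac{2u^2+t^2}{s^2}E_u+\Big(1-\frac{6su}{t^2}\Big)E+\frac tuL_s-\frac{3t}{s}L_u+\Big(4+\frac{6s}{t}\Big)L+\frac{19}{3}.
\label{closed}
\end{align}
The $\mu_F$ term in Eqn.~(\ref{Delta}) averages to zero, as it should. At $\mu_R^2=-t$ the coefficients of $\beta_0$ average to $13/6-L_s$ and $19/6-L_u$. At small angles the real parts of both $\av{\Delta_i}$ grow like $C_F\ln^2(s/|t|)$, so a fixed order result should not be used too far forward.

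As an example take $90^\circ$ in the subprocess, where $t=u=-s/2$, with $n_f=3$ and $\mu_R^2=-t$. Eqn.~(\ref{closed}) gives
\begin{equation}
\begin{array}{ll}
\av{\Delta_1(s,u)}=13.79+1.86\,i,\qquad&\av{\Delta_2(s,u)}=42.21+1.52\,i,\\[2pt]
\av{\Delta_1(u,s)}=32.60+5.97\,i,&\av{\Delta_2(u,s)}=18.32+18.49\,i.
\end{array}
\end{equation}
The $e_q$ and $e_{q'}$ terms of the tree amplitude are in the ratio $1:1$ for the $\pi^+$ and $1:4$ for the $\pi^-$. The cross sections for $\lambda h=+1$ and $-1$ are in the ratio $4:1$. The unpolarized subprocess cross section is then multiplied by
\begin{equation}\label{Kfac}
1+4.1\,\alpha_s\quad(\pi^+),\qquad\qquad1+4.9\,\alpha_s\quad(\pi^-).
\end{equation}
Most of this is the $\beta_0$ term. Absorbing that term into the coupling~\cite{blm} sets $\mu_R^2\approx0.1\,|t|$ for both charges, and leaves $1+0.8\,\alpha_s$ and $1+1.6\,\alpha_s$.

The helicity asymmetry of the subprocess is much more stable. At $90^\circ$ it changes from $0.60$ to $0.60-0.13\,\alpha_s$ for the $\pi^+$, and to $0.60-0.35\,\alpha_s$ for the $\pi^-$.

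The imaginary parts give a new effect. In lowest order $M_+/M_-$ is real. At one loop it acquires a phase $\psi$, which at $90^\circ$ is $0.84\,\alpha_s$ for the $\pi^+$ and $0.55\,\alpha_s$ for the $\pi^-$. For a photon linearly polarized at an angle $\varphi$ to the production plane, $M_+$ and $M_-$ interfere. The phase shifts the usual $\cos2\varphi$ pattern in opposite directions for the two quark helicities. A longitudinally polarized target therefore shows a $\sin2\varphi$ asymmetry of magnitude
\begin{equation}
\frac{2|su|}{s^2+u^2}\,|\psi|\,\left|\frac{{\cal F}_{q+}-{\cal F}_{q-}}{{\cal F}_{q+}+{\cal F}_{q-}}\right| .
\end{equation}
For the $\pi^+$ at $90^\circ$ this is $0.67\,\alpha_s$ times the $u$ quark polarization. It does not depend on $f_\pi$ or on the overall normalization.

\section{resonances and the corrected scaling curve}\label{res}

Eqn.~(\ref{law}) is a statement about the continuum. To say something about resonances one must assume more, and we consider two assumptions that have been used before.

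Suppose first that duality holds locally, both here and in DIS. One can then eliminate the scaling function in favor of a form factor, as was done at tree level in Ref.~\cite{ehk}. Eqn.~(\ref{law}) shows that this elimination survives at one loop, with no logarithm of the duality interval left over. The prediction for $\gamma p\to\pi^+n$ at $90^\circ$ is simply multiplied by the first factor in Eqn.~(\ref{Kfac}). That factor is below 3 even for $\alpha_s=0.4$, while the shortfall found in Ref.~\cite{ehk} exceeds 200. The one-loop correction does not rescue local duality in normalization.

Suppose instead, with ACW, that a resonance $R$ is excited by hard scattering on all the valence quarks~\cite{lb}. Keeping logarithms, the DIS transition form factor and the photoproduction cross section behave asymptotically as
\begin{equation}
G_R\propto\frac{\alpha_s^2}{t^2}\big(\ln|t|\big)^{-\gamma},\qquad
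\frac{d\sigma}{dt}(\gamma N\to\pi R)\propto\frac{\alpha_s^6}{|t|^7}\big(\ln|t|\big)^{-2\gamma}f(t/s).
\end{equation}
Provided the leading coefficients do not vanish, $\gamma$ is the same in both, since it comes from the evolution of the same two baryon distribution amplitudes. The ratio of peak to scaling curve, $r_\pi$, is then constant only up to logarithms, as is its DIS counterpart $r_e$~\cite{cm}.

But the two scaling curves are the same function, so it cancels from the ratio of the two ratios. If the flavor ratio ${\cal F}_d/{\cal F}_u$ has a limit at large $x$, then
\begin{equation}
\frac{r_\pi}{r_e}\propto\frac{d\sigma/dt\,(\gamma N\to\pi R)}{G_R^2\;d\hat\sigma/dt}.
\end{equation}
Since $d\hat\sigma/dt\propto\alpha_s^2/|t|^3$, the powers of $t$, the powers of $\alpha_s$, and the anomalous dimensions all cancel. The double ratio tends to a function of angle alone. This is the form of ACW's constancy that survives the logarithms, and it needs no assumption about the power of $1-x$ in the quark distribution.

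\section{Conclusions and Discussion}\label{end}

The leading twist amplitude for $\gamma q\to\pi^\pm q'$ is now known at one loop, for any distribution amplitude. Its infrared structure is that of a DIS vertex together with a pion, and its convolution converges at the endpoints. At large $x$ the scaling law for direct pion photoproduction consequently holds at next-to-leading order, with the measured DIS structure function as the scaling function. The correction to the rate is large and positive at wide angle, and is mostly accounted for by a coupling scale near $|t|/10$. The helicity asymmetry changes little, and a new spin asymmetry appears.

Several things have not been done. We have not calculated the real emission terms that are suppressed by $1-x$, which will be needed at moderate $x$. We have not proved factorization beyond one loop. Nor have we treated power corrections, such as twist-three pion amplitudes~\cite{kpk} or the rescattering of endpoint configurations~\cite{hltv}, which may be important at present energies.

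A measurement in the continuum would help to sort these out. Dividing the $\pi^+$ cross section by Eqn.~(\ref{sub}) should reproduce the $u$ quark part of $F_1$ at $Q^2=-t$, in both shape and size. A departure that persists to large $m_X$ would point to the subprocess, while one confined to the resonance region would point to a failure of duality.

\begin{thebibliography}{99}

\bibitem{bg} E.~D.~Bloom and F.~J.~Gilman, Phys. Rev. Lett. {\bf 25}, 1140 (1970); Phys. Rev. D {\bf 4}, 2901 (1971).

\bibitem{acw} A.~Afanasev, C.~E.~Carlson, and C.~Wahlquist, Phys. Rev. D {\bf 62}, 074011 (2000), hep-ph/0002271.

\bibitem{born} V.~N.~Baier and A.~G.~Grozin, Phys. Lett. B {\bf 96}, 181 (1980); J.~A.~Bagger and J.~F.~Gunion, Phys. Rev. D {\bf 25}, 2287 (1982); C.~E.~Carlson and A.~B.~Wakely, Phys. Rev. D {\bf 48}, 2000 (1993).

\bibitem{bdhp} S.~J.~Brodsky, M.~Diehl, P.~Hoyer, and S.~Peign\'e, Phys. Lett. B {\bf 449}, 306 (1999).

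\bibitem{lq} T.~Liu and J.-W.~Qiu, arXiv:1907.06136.

\bibitem{ac} A.~Afanasev and C.~E.~Carlson, arXiv:2508.20242.

\bibitem{kpk} P.~Kroll and K.~Passek-Kumeri\v{c}ki, arXiv:1802.06597; arXiv:2107.04544.

\bibitem{running} S.~S.~Agaev, Eur. Phys. J. C {\bf 1}, 321 (1998); A.~I.~Ahmadov {\it et al.}, arXiv:0911.5226.

\bibitem{hk} H.~W.~Huang and P.~Kroll, Eur. Phys. J. C {\bf 17}, 423 (2000).

\bibitem{ehk} P.~Ed\'en, P.~Hoyer, and A.~Khodjamirian, JHEP {\bf 10} (2001) 040, hep-ph/0110297.

\bibitem{hltv} P.~Hoyer, J.~T.~Lenaghan, K.~Tuominen, and C.~Vogt, hep-ph/0210124.

\bibitem{signer} A.~Signer, Phys. Lett. B {\bf 357}, 204 (1995), hep-ph/9507442, Eqs.~(18)--(36).

\bibitem{kst5} Z.~Kunszt, A.~Signer, and Z.~Tr\'ocs\'anyi, Phys. Lett. B {\bf 336}, 529 (1994), hep-ph/9405386.

\bibitem{kst4} Z.~Kunszt, A.~Signer, and Z.~Tr\'ocs\'anyi, Nucl. Phys. B {\bf 411}, 397 (1994), hep-ph/9305239.

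\bibitem{bdk} Z.~Bern, L.~Dixon, and D.~A.~Kosower, Nucl. Phys. B {\bf 513}, 3 (1998).

\bibitem{lb} G.~P.~Lepage and S.~J.~Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980); A.~V.~Efremov and A.~V.~Radyushkin, Phys. Lett. B {\bf 94}, 245 (1980).

\bibitem{braaten} F.~del~Aguila and M.~K.~Chase, Nucl. Phys. B {\bf 193}, 517 (1981); E.~Braaten, Phys. Rev. D {\bf 28}, 524 (1983).

\bibitem{jo} X.~Ji and J.~Osborne, Phys. Rev. D {\bf 58}, 094018 (1998).

\bibitem{fs} V.~S.~Fadin and V.~E.~Sherman, JETP Lett. {\bf 23}, 548 (1976).

\bibitem{bbdm} W.~A.~Bardeen, A.~J.~Buras, D.~W.~Duke, and T.~Muta, Phys. Rev. D {\bf 18}, 3998 (1978).

\bibitem{thresh} G.~Sterman, Nucl. Phys. B {\bf 281}, 310 (1987); S.~Catani and L.~Trentadue, Nucl. Phys. B {\bf 327}, 323 (1989); T.~Becher, M.~Neubert, and B.~D.~Pecjak, hep-ph/0607228.

\bibitem{cklz} J.~Chay, C.~Kim, A.~K.~Leibovich, and J.~Zupan, hep-ph/0607004.

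\bibitem{blm} S.~J.~Brodsky, G.~P.~Lepage, and P.~B.~Mackenzie, Phys. Rev. D {\bf 28}, 228 (1983).

\bibitem{cm} C.~E.~Carlson and N.~C.~Mukhopadhyay, Phys. Rev. D {\bf 41}, 2343 (1990); Phys. Rev. Lett. {\bf 74}, 1288 (1995).

\end{thebibliography}

\end{document}
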